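\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,tikz}
\hideLIPIcs
\nolinenumbers

\newcommand{\qsat}{\textsc{QSat}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\stw}{\mathrm{stw}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\efr}{\ensuremath{\mathsf{eFrege}{+}\forall\mathsf{red}}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Scope Treewidth for QBF:\\ How Far Tree Decompositions Can Go}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Scope Treewidth for QBF}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{QBF, treewidth, fixed-parameter tractability, dichotomy}

\begin{document}
\maketitle

\begin{abstract}
Evaluating quantified Boolean formulas (QBFs) is $\mathsf{PSPACE}$-complete at constant treewidth. Tractability can be restored by bounding the number of quantifier blocks, or by making the decomposition follow the prefix, as in respectful treewidth, prefix pathwidth and, most recently, bilateral treewidth. We introduce scope treewidth, the ordinary treewidth of the incidence graph joined with the quantifier tree, and prove that QBF evaluation is fixed-parameter tractable in it. This strictly generalizes both approaches, requires no decomposition on the input, and yields short refutations in extended Frege with universal reduction.

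We then prove a converse: constant-size local gadgets can make the edges of the quantifier tree carry constraints, just as the edges of the matrix do. Up to such gadgets, every class of graphs with quantifier levels obeys an unconditional dichotomy. Either its scope treewidth is bounded and all Boolean functions definable over it have linear-size circuits, or every Boolean function is definable over it. Moreover, unless SAT has subexponential circuits for infinitely many input sizes, polynomial-time evaluation forces the scope treewidth to be polylogarithmic.
\end{abstract}

\section{Introduction}
The evaluation problem for \emph{quantified Boolean formulas} ($\qsat$) is the standard $\mathsf{PSPACE}$-complete problem~\cite{SM73}. Its propositional fragment is \emph{fixed-parameter tractable} (FPT) in the treewidth $k$ of the formula, that is, solvable in time $f(k)\cdot n^{O(1)}$. For $\qsat$ this fails: strengthening a result of Pan and Vardi~\cite{PV06}, Atserias and Oliva~\cite{AO14} proved $\mathsf{PSPACE}$-completeness at constant pathwidth. A useful notion of tree-likeness for QBFs must therefore say something about the prefix. Two lines of work have proposed what it should say.

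The first line keeps the decomposition arbitrary and restricts the prefix. Chen~\cite{C04} showed that $\qsat$ is FPT in the treewidth plus the number of quantifier blocks; see also Capelli and Mengel~\cite{CM19}. The running time is a tower of exponentials, which is unavoidable under the Exponential Time Hypothesis (ETH)~\cite{FHP20}.

The second line keeps the prefix arbitrary and restricts the decomposition. \emph{Respectful treewidth}~\cite{CD05,AO14} and \emph{dependency treewidth}~\cite{EGO18} process the variables from the inside out, while \emph{prefix pathwidth}~\cite{EGO20} processes them from the outside in. Ganian and Gr\"undel~\cite{GG26} recently combined the two directions in \emph{bilateral treewidth}, and proved $\qsat$ to be FPT in it when a suitable decomposition is supplied. They ask how to find such decompositions, and how their derivations relate to established proof systems.

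These parameters were each designed around a particular algorithm, and none of them covers Chen's theorem. This leaves a basic question: which measure plays the role for $\qsat$ that treewidth plays for SAT?

\para{Our Contributions.}
We give an answer and prove both an algorithm and a converse for it. Push the quantifiers inwards along connected components, and add the resulting quantifier tree to the incidence graph. We call the treewidth of this graph the \emph{scope treewidth} of the formula.
\begin{description}
\item[(a)] $\qsat$ is FPT in scope treewidth, with no decomposition on the input. False formulas have refutations of fixed-parameter size in \efr\ (Theorem~\ref{thm:fpt}).
\item[(b)] Scope treewidth is bounded whenever bilateral treewidth (for the trivial dependency poset) is bounded, and whenever Chen's theorem applies. It is also bounded on formulas to which neither applies (Theorem~\ref{thm:compare} and Figure~\ref{fig:hier}).
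\item[(c)] Scope treewidth marks the limit of the approach (Theorem~\ref{thm:dich}). Take \emph{any} class of graphs whose vertices carry quantifier levels, and consider the QBFs obtained by placing constant-size gadgets on vertices and edges. If the scope treewidth is bounded, these formulas can be evaluated in polynomial time and define only functions with linear-size circuits. If it is unbounded, they define every Boolean function. If it is not even polylogarithmic, then a standard hypothesis excludes polynomial-time evaluation.
\end{description}

The gadgets in (c) may split a quantifier block into a constant number of blocks, and may quantify a variable one step higher in the quantifier tree. They preserve bounded treewidth and bounded scope treewidth. Thus (c) constrains every parameter that depends only on the graph and the order of the blocks and that is robust under such gadgets. It does not constrain parameters that exploit the polarities of literals or the types of quantifiers, such as those of~\cite{AW12,CD16}.

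\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={draw,rounded corners,fill=green!25,font=\small}]
\node (s) at (5.6,2.4) {scope treewidth [Thms~\ref{thm:fpt} and~\ref{thm:dich}]};
\node (b) at (2.6,1.2) {bilateral treewidth~\cite{GG26}};
\node (c) at (8.6,1.2) {treewidth $+$ number of blocks~\cite{C04}};
\node (r) at (0.4,0) {respectful treewidth~\cite{CD05,AO14}};
\node (p) at (5.0,0) {prefix pathwidth~\cite{EGO20}};
\draw (s)--(b) (s)--(c) (b)--(r) (b)--(p);
\end{tikzpicture}
\caption{Parameters for which $\qsat$ is FPT, with respect to the trivial dependency poset. Along each line, the upper parameter is bounded by a function of the lower one, but not conversely.}
\label{fig:hier}
\end{figure}

\para{Related Ideas.}
Quantifier trees are a standard tool in QBF solving~\cite{B05}. Our algorithm is a composition argument in the style of Feferman and Vaught~\cite{M04}. Decomposing an ordered structure into parts that consist of few intervals is also the idea behind split-width~\cite{CGN12}. Letting the universal player police the consistency of copies goes back to~\cite{PV06,AO14}; in our setting this must be done inside a graph that we do not get to choose. The last statement in~(c) is the analogue for $\qsat$ of the Kreutzer--Tazari converse to Courcelle's theorem~\cite{KT10}, which has the same polylogarithmic threshold. Its non-uniform use of grid minors follows~\cite{CSH08}.

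\section{Preliminaries}

\para{Quantified Boolean Formulas.}
A QBF $\Phi=\mathcal Q.\phi$ consists of a CNF \emph{matrix} $\phi$ and a \emph{prefix} $\mathcal Q$. The \emph{blocks} of $\mathcal Q$ are its maximal runs of equal quantifiers, numbered $1,\dots,\ell$ from the outside. Variables of $\phi$ that do not occur in $\mathcal Q$ are \emph{free}, and $\Phi$ \emph{defines} a Boolean function of them. Instances of $\qsat$ are \emph{closed}, that is, have no free variables. We use the usual game semantics, in which an existential and a universal player assign their variables in prefix order. The \emph{primal graph} joins two variables that share a clause. The \emph{incidence graph} joins each clause to its variables.

The proof system \efr~\cite{BBCP20} is extended Frege, which we take to have circuits as lines, together with \emph{universal reduction}: from a line $L$ one may infer $L[u/0]$ or $L[u/1]$ if $u$ is universal and no variable of $L$ is quantified after $u$.

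\para{Tree Decompositions.}
All tree decompositions $(T,\chi)$ are rooted, and each node has at most two children. We write $\tp(v)$ for the highest node whose bag contains $v$. For a node $t$, let $A_t$ be the set of vertices $v$ for which $\tp(v)$ lies in the subtree rooted at $t$. We repeatedly use the following standard property:
\begin{equation}\label{eq:sep}
\text{every vertex outside $A_t$ with a neighbour in $A_t$ belongs to $\chi(t)$.}
\end{equation}
In a \emph{nice} decomposition, each node equals $\tp(v)$ for at most one vertex $v$. For an $n$-vertex graph of treewidth $k$, a nice decomposition of width $k$ with $O(kn)$ nodes can be computed in time $2^{O(k^3)}n$~\cite{B96,K94}. We also need the polynomial grid theorem.

\begin{proposition}[Chekuri and Chuzhoy~\cite{CC16}]\label{prop:grid}
There is a $\delta>0$ such that every graph of sufficiently large treewidth $w$ has the $\lfloor w^\delta\rfloor\times\lfloor w^\delta\rfloor$ grid as a minor. A randomized polynomial-time algorithm finds a model of this minor with high probability.
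\end{proposition}

\para{Skeletons.}
A \emph{skeleton} is a pair $H=(G,\lambda)$, where $G$ is a graph and $\lambda$ assigns to each vertex a nonnegative integer, its \emph{level}. Only the relative order of the levels matters. We write $|H|$ for the number of vertices and $G_{\ge i}$ for the subgraph induced by the vertices of level at least $i$. The \emph{primal skeleton} $P_\Phi$ and the \emph{incidence skeleton} $I_\Phi$ of a QBF are its primal and incidence graphs with the following levels: $0$ for free variables, $i$ for variables of block $i$, and $\ell+1$ for clauses.

\section{Scope Graphs and Their Decompositions}

\subsection{Scope Treewidth and Interleaving}
Let $H=(G,\lambda)$ be a skeleton. A \emph{scope} is the vertex set of a connected component of some $G_{\ge i}$. The level $\lambda(S)$ of a scope $S$ is the least level of its vertices, and $\core(S)$ is the set of its vertices of that level. Ordered by inclusion, the scopes form the \emph{scope forest}, in which the children of $S$ are the components of $G[S\setminus\core(S)]$. Each vertex $v$ lies in the core of exactly one scope $S(v)$. We write $u\prec v$ if $S(v)\subsetneq S(u)$.

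\begin{definition}
The \emph{scope graph} $H^+$ is the disjoint union of $G$ and the scope forest, together with an edge from each vertex $v$ to $S(v)$. The \emph{scope treewidth} of $H$ is $\stw(H)=\tw(H^+)$. For a QBF $\Phi$ we set $\stw(\Phi)=\stw(I_\Phi)$.
\end{definition}

\begin{example}\label{ex:grid}
Number the cells of the $N\times N$ grid row by row, and use these numbers as levels. Let $G$ consist of the vertical edges of the grid and one further vertex, of the highest level, adjacent to all cells. Then $\tw(G)\le 2$. The scope forest is a path, and contracting all edges $vS(v)$ restores the horizontal edges. Hence the scope treewidth is at least $N$.
\end{example}

The scope forest contains all the information about the prefix order that we need. Call a linear order of the variables of $\Phi$ \emph{admissible} if $u$ precedes $v$ whenever $u\prec v$ in $I_\Phi$.

\begin{lemma}\label{lem:reorder}
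Rearranging the prefix of $\Phi$ in an admissible order yields an equivalent formula. This remains true after any set of variables has been replaced by constants.
\end{lemma}
\begin{proof}
If a scope $S$ consists of a single clause, let $\Phi_S$ be that clause. Otherwise let $\Phi_S=Q\,\core(S).\bigwedge_{S'}\Phi_{S'}$, where $S'$ ranges over the children of $S$ and $Q$ is the quantifier of block $\lambda(S)$. Free and replaced variables receive no quantifier. Every clause containing $x$ belongs to $S(x)$, so all occurrences of $x$ lie in the range of its quantifier.

Take the conjunction of $\Phi_S$ over all root scopes, and pull the quantifiers to the front in an admissible order. The quantifier of $x$ only has to pass conjunctions whose other operands do not contain $x$, and quantifiers from its own core, which have the same type. So all admissible orders give equivalent formulas. The order of the original prefix is one of them.
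\end{proof}

We next give a way of bounding $\stw(H)$ from a decomposition of $G$ alone. The \emph{interleaving} of a tree decomposition of $G$ is the largest $r$ for which there are a node $t$ and a chain $v_1\prec\dots\prec v_r$ whose members lie alternately inside and outside $A_t$, starting on either side.

\begin{lemma}\label{lem:inter}
If $G$ has a tree decomposition of width $k$ and interleaving $r$, then $\stw(H)<(k+1)(6r+8)$.
\end{lemma}
\begin{proof}
Choose a representative in the core of each scope. Let $W_S$ consist of $\core(S)$ and the representatives of the children of $S$. Add $S$ to every bag of the smallest subtree $T_S$ that contains $\tp(v)$ for all $v\in W_S$. The result is a tree decomposition of $H^+$.

Fix a node $t$ and put $X=\chi(t)$. Call a set \emph{split} if it meets both $A_t$ and its complement. The subtree $T_S$ contains the edge from $t$ to its parent exactly when $W_S$ is split. We show that this happens for at most $(k+1)(2r+2)$ scopes.

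If $W_S$ is split, then $S$ meets $X$, by \eqref{eq:sep} and the connectivity of $S$. The scopes that meet $X$ lie on the at most $k+1$ paths from a root to $S(x)$, where $x\in X$. Call a scope \emph{special} if its core meets $X$ or two of its children meet $X$. There are at most $2(k+1)$ special scopes.

Suppose that $W_S$ is split and $S$ is not special. Then exactly one child $S'$ meets $X$. The representative of any other child $S''$ is joined to $\core(S)$ by a path in $S''\cup\core(S)$. This path avoids $X$, so its ends lie on the same side. It follows that $\core(S)\cup\core(S')$ is split.

Now let $S_1\supsetneq\dots\supsetneq S_m$ be all such scopes that contain a fixed $x\in X$. Then $S_j'\supseteq S_{j+1}$. For $j=1,3,5,\dots$ choose a vertex of $\core(S_j)\cup\core(S'_j)$, alternately inside and outside $A_t$. These vertices form a chain, so $m\le 2r$. This proves the claimed bound.

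Finally, a scope $S$ is added to the bag of $t$ only if $T_S$ contains one of the at most three edges at $t$, or if $T_S=\{t\}$. In the latter case $\core(S)\subseteq\chi(t)$, which happens for at most $k+1$ scopes. Each bag therefore has size at most $2(k+1)+3(k+1)(2r+2)$.
\end{proof}

\subsection{Comparison with Earlier Parameters}
We recall the definition from~\cite{GG26} for the trivial dependency poset, in which a variable depends on all earlier blocks. A nice tree decomposition of the primal graph is \emph{trunk-aligned} if there is a leaf-to-root path, the trunk, such that each variable $u$ satisfies one of the following.
\begin{description}
\item[(P1)] No variable in $\chi(\tp(u))$ has a larger level than $u$.
\item[(P2)] The node $\tp(u)$ is on the trunk, and every variable of smaller level than $u$ occurs in the subtree rooted at $\tp(u)$.
\end{description}
The \emph{bilateral treewidth} is the least width of such a decomposition.

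\begin{theorem}\label{thm:compare}
Let $\Phi$ be a closed QBF and $k\ge1$.
\begin{enumerate}
\item If $\Phi$ has $\ell$ blocks and primal or incidence treewidth $k$, then $\stw(\Phi)=O(k\ell)$.
\item If $\Phi$ has bilateral treewidth $k$, then $\stw(\Phi)=O(k^2)$.
\item For every positive multiple $n$ of $3$, there is a QBF with $4n$ variables and scope treewidth $O(1)$ that has $n+3$ blocks and bilateral treewidth at least $n/3$.
\end{enumerate}
\end{theorem}

We first pass from primal to incidence skeletons, and then bound the interleaving of trunk-aligned decompositions.

\begin{lemma}\label{lem:primal}
$\stw(I_\Phi)\le 2\,\stw(P_\Phi)+3$.
\end{lemma}
\begin{proof}
The scopes of $I_\Phi$ are the singletons $\{C\}$ of clauses, and the scopes of $P_\Phi$ extended by the clauses that meet them. The parent of $\{C\}$ is $S(x)$ for an innermost variable $x$ of $C$. Take a decomposition of $P_\Phi^+$ and add $S(x)$ to every bag containing $x$, for all variables $x$. For each clause $C$, attach a copy of a bag containing all its variables, and add $C$ and $\{C\}$ to the copy.
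\end{proof}

\begin{lemma}\label{lem:trunk}
If every vertex satisfies (P1) or (P2) in a decomposition of width $k$, then its interleaving is at most $2k+5$.
\end{lemma}
\begin{proof}
Fix a node $t$, and let $u\prec v\prec u'$ with $v\in A_t$ and $u,u'\notin A_t$. We claim that $\chi(t)$ contains a vertex of level $\lambda(u)$ or $\lambda(v)$.

Let $K$ be the component of $G[S(v)\cap A_t]$ containing $v$. Since $S(v)$ is connected and contains $u'$, the set $K$ has a neighbour $x\in S(v)\setminus A_t$. By~\eqref{eq:sep}, $x\in\chi(t)$. If some $w\in K$ satisfies (P2), then $\lambda(u)<\lambda(w)$ implies that $u$ occurs in the subtree rooted at $t$. As $u\notin A_t$, we get $u\in\chi(t)$.

Otherwise all of $K$ satisfies (P1). Among the vertices of $K$ of level $\lambda(v)$, choose $w$ with $t'=\tp(w)$ as high as possible. Follow a path from $w$ to $x$ in $K\cup\{x\}$, and let $w'$ be its first vertex outside $A_{t'}$. Then $w'\in\chi(t')$, and $\tp(w')$ is strictly above $t'$. From (P1) and $w'\in S(v)$ we obtain $\lambda(w')=\lambda(v)$. The choice of $w$ forces $w'=x$, which proves the claim.

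An alternating chain of length $r$ contains at least $\lfloor (r-2)/2\rfloor$ such triples with pairwise disjoint pairs $\{u,v\}$. The levels along a chain are distinct, so $\lfloor (r-2)/2\rfloor\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
With $\ell$ blocks, every chain has at most $\ell+1$ members. So (1) and (2) follow from Lemmas~\ref{lem:inter}--\ref{lem:trunk}. For (3), consider
\[
\exists x_1\cdots x_n\,\forall y_1\cdots y_n\,\exists z_1\cdots z_n\,\forall w_1\exists w_2\cdots Qw_n.\
\bigwedge_{i\le n}(x_i\vee y_i\vee z_i)\wedge\bigwedge_{i<n}\bigl((z_i\vee z_{i+1})\wedge(w_i\vee w_{i+1})\bigr).
\]
One component of the primal graph has treewidth $2$ and three levels. The other is a path, whose natural decomposition has interleaving at most $2$. The scope treewidth is therefore bounded.

Given a trunk-aligned decomposition, let $t$ be a lowest node such that $A_t$ contains at least $n/3$ of the $y_i$. By niceness it contains fewer than $2n/3$ of them. Fix $y_i\in A_t$. If $y_i$ satisfies (P2), then every $x_j$ lies in $A_t\cup\chi(t)$. If it satisfies (P1), then the connected set $\{z_1,\dots,z_n\}$ avoids the bag of $\tp(y_i)$ but occurs below it, and so lies in $A_t$. In both cases $\chi(t)$ meets the triangle $\{x_j,y_j,z_j\}$ for each of the more than $n/3$ indices $j$ with $y_j\notin A_t$.
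\end{proof}

\para{Other Dependency Posets.}
A \emph{dependency poset} is a partial order on the variables, contained in the prefix order, all of whose linear extensions preserve the truth value~\cite{EGO18}. For dependency treewidth and prefix pathwidth, the bound $O(k^2)$ holds for every such poset after rearranging the prefix. Given a dependency elimination ordering, take its reverse as the prefix; the associated decomposition then satisfies (P1). Given a prefix path decomposition, sort the variables $v$ by the first node at which $v$ and all its predecessors in the poset have been introduced, breaking ties by the prefix. This is a linear extension for which (P2) holds.

For bilateral treewidth we keep to the trivial poset, because for arbitrary posets the analogue of (P1) does not justify an elimination. Consider $\exists a,d\;\forall b,c.\,(a\leftrightarrow b)\wedge(d\leftrightarrow c)$ with $a<c$ and $d<b$ as the only strict relations. Every linear extension gives a false formula. The elimination order $a,b,d,c$ respects (P1) for this poset, yet resolving on $a$ and $d$ leaves the empty matrix.

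\section{Using Scope Treewidth to Solve QBF}

\begin{theorem}\label{thm:fpt}
There is a computable function $f$, with $f(k)$ a tower of exponentials of height $O(k)$, such that the following holds for every QBF $\Phi$ with $\stw(\Phi)=k$.
\begin{enumerate}
\item If $\Phi$ is closed, then it can be evaluated, given only $\Phi$, in time $f(k)\cdot|\Phi|\log|\Phi|$.
\item If $\Phi$ is closed and false, then it has an \efr\ refutation of size $f(k)\cdot|\Phi|^{O(1)}$.
\item If $\Phi$ has $m\ge1$ free variables, then the function it defines has a circuit of size $f(k)\cdot m$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:compare}(1) and the lower bound of~\cite{FHP20}, no elementary function $f$ is possible in (1) unless ETH fails.

Throughout this section, $(T,\chi)$ is a nice decomposition of $I_\Phi^+$ of width $k$. We first rearrange the prefix so that each $A_t$ occupies few intervals (Lemma~\ref{lem:intervals}). We then evaluate the matrix along $T$ with boundedly many states (Lemma~\ref{lem:matrix}). Finally, we summarize the game played on $A_t$ by an object of bounded size and show that these summaries compose (Lemma~\ref{lem:compose}).

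\begin{lemma}\label{lem:intervals}
There is an admissible order in which, for every node $t$, the variables of $A_t$ form at most $4k+5$ intervals.
\end{lemma}
\begin{proof}
Number the vertices $z$ of $I_\Phi^+$ by the position of $\tp(z)$ in a postorder of $T$. Every $A_t$ is an interval of this numbering. Build an ordered tree from the scope forest as follows. Add a new root $\rho$ above the root scopes, and attach each variable $x$ as a leaf to $S(x)$. At each scope, list first the variables and then the child scopes, both by increasing number; sort the children of $\rho$ likewise. Walk around this tree depth-first and list the variables as they are visited. This order is admissible.

Fix $t$. Call an edge of the ordered tree \emph{inner} if it has an end in $A_t$, and consider the maximal runs of inner edges in the walk. A run starts at $\rho$, or at a vertex $z\notin A_t$ with a neighbour in $A_t$; in the latter case $z\in\chi(t)$ by~\eqref{eq:sep}. The children of $z$ in $A_t$ form at most two consecutive groups. Allowing for the edge to the parent, at most three runs start at $z$. At most one starts at $\rho$. So there are at most $3(k+1)+1$ runs. Every variable of $A_t$ is visited within a run, and every other variable visited within a run belongs to $\chi(t)$. The bound follows.
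\end{proof}

A \emph{tree circuit} assigns to each node $t$ of $T$ a finite set of \emph{states} and a table. The table computes the state of $t$ from the states of its children and, if $t=\tp(x)$ for a variable $x$, from the input given for $x$. The state of the root determines the output. The next lemma is the usual dynamic program for incidence treewidth~\cite{SS10}.

\begin{lemma}\label{lem:matrix}
Every subset of the matrix is computed by a tree circuit with at most $2^{2^{k+1}}$ states per node.
\end{lemma}
\begin{proof}
Delete all scopes and all other clauses from the bags, and put $B_t=\chi(t)\setminus A_t$. Let $\alpha$ be an assignment to the variables of $A_t$. The state of $t$ is the set of all $\sigma\colon B_t\to\{0,1\}$ such that the values given to variables by $\alpha$ and $\sigma$ satisfy every clause in $A_t$, and every clause $C\in B_t$ with $\sigma(C)=1$.

By~\eqref{eq:sep}, $\sigma$ is in this set exactly when one can pick an element $\sigma'$ from the state of each child, agreeing with $\alpha\cup\sigma$ on variables, with the following property. Every clause $C\in\chi(t)$ with $\tp(C)=t$ or $\sigma(C)=1$ is satisfied by a variable of $\chi(t)$, or has $\sigma'(C)=1$ for some child. This condition defines the table. The circuit accepts if the state of the root is nonempty.
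\end{proof}

Fix the order from Lemma~\ref{lem:intervals}, and give every variable a \emph{mode} in $\{\exists,\forall,0,1\}$. For an interval $I$ and a Boolean expression $p(\alpha)$ in an assignment $\alpha$ to $I$, let $\mathsf Q_I\alpha.\,p(\alpha)$ be the value obtained by quantifying the variables of $I$ in order according to their modes. Modes $0$ and $1$ stand for substituting that constant.

For a finite set $Y$, let $L(Y)$ be the set of all maps from predicates $P\colon Y\to\{0,1\}$ to $\{0,1\}$. Thus $|L(Y)|=2^{2^{|Y|}}$. Let $\mathbf I=(I_1,\dots,I_r)$ be a list of disjoint intervals in increasing order, and let $g$ map the assignments to their union into a finite set $\Sigma$. We define $\type(\mathbf I,g)\in L^r(\Sigma)$ recursively. For $r=0$ it is the single value of $g$. For $r>0$ it is given by
\begin{equation}\label{eq:type}
\type(\mathbf I,g)(P)=\mathsf Q_{I_1}\alpha.\;P\bigl(\type((I_2,\dots,I_r),\,g|_\alpha)\bigr).
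\end{equation}
Informally, the type records which properties of the remaining game the existential player can enforce while $I_1$ is played.

\begin{lemma}\label{lem:compose}\mbox{}
\begin{enumerate}
\item Let $g_1,\dots,g_m$ be functions on lists with pairwise disjoint unions, with types $\tau_1,\dots,\tau_m$, and let $h$ be a function on the product of their ranges. The type of $h(g_1,\dots,g_m)$ on the merged list is $M(\tau_1,\dots,\tau_m)$, where $M$ depends only on $h$ and on the pattern in which the lists interleave.
\item If $I_j$ and $I_{j+1}$ are adjacent, then replacing them by their union changes the type $\tau$ to $\mu_j(\tau)$, where $\mu_j$ depends only on $j$, $r$ and $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use induction on the total number of intervals. If there are none, take $M=h$. Otherwise let the first interval $I$ belong to list $j$, and let $M'$ be the map for the pattern without $I$. Put
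\[
M(\tau_1,\dots,\tau_m)(P)=\tau_j\bigl(\sigma\mapsto P(M'(\tau_1,\dots,\tau_{j-1},\sigma,\tau_{j+1},\dots,\tau_m))\bigr).
\]
By~\eqref{eq:type}, the right-hand side applies $\mathsf Q_I\alpha$ to $P(M'(\dots))$, with $\sigma$ equal to the type of $g_j|_\alpha$. By induction, the argument of $P$ is then the type of $h(g_1,\dots,g_m)|_\alpha$, as required.

For (2), put $\mu_1(\tau)(P)=\tau(\sigma\mapsto\sigma(P))$. Applying~\eqref{eq:type} twice shows that this equals $\mathsf Q_{I_1}\alpha.\,\mathsf Q_{I_2}\alpha'.\,P(\type((I_3,\dots,I_r),g|_{\alpha\cup\alpha'}))$, as required. For $j>1$, put $\mu_j(\tau)(P)=\tau(\sigma\mapsto P(\mu_{j-1}(\sigma)))$ and use induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We may assume that $\Phi$ has a variable. Let $g_t$ map an assignment to the variables of $A_t$ to the state of $t$ in the tree circuit for the matrix. Let $\tau_t$ be the type of $g_t$ on the list of maximal intervals of variables in $A_t$.

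The function $g_t$ arises by applying a table to the functions of the children and to at most one variable. The type of that variable is determined by its mode. So Lemma~\ref{lem:compose}(1), followed by applications of Lemma~\ref{lem:compose}(2), computes $\tau_t$ from the types of the children and this mode. By Lemma~\ref{lem:intervals}, at most $8k+11$ intervals are involved at any time. All sets and tables thus have size bounded by a tower of height $O(k)$.

At the root there is a single interval. Applying its type to the acceptance predicate gives the value of the rearranged formula. We have constructed a tree circuit $D$ whose inputs are modes. Suppose that each variable has either its own quantifier or a constant as its mode. Then, by Lemma~\ref{lem:reorder}, $D$ outputs the value of $\Phi$ with these constants substituted.

\emph{(1)} Compute the scope forest with a union--find structure, inserting the levels from the inside out. Compute $(T,\chi)$ and the order of Lemma~\ref{lem:intervals}. Then evaluate $D$ bottom-up, maintaining the endpoints of the intervals.

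\emph{(2)} We use the following observation. Suppose that at most three tree circuits on $T$ satisfy a Boolean identity for all inputs. Then this identity has an extended Frege proof of size polynomial in $|T|$ and the number of states. Indeed, we prove for each node, bottom-up and by case distinction, that its tuple of states is among those attained on some input. The induction step works because the two subtrees and the node itself read disjoint variables. At the root, every attained tuple satisfies the identity.

Let $x_1,\dots,x_n$ be the \emph{original} prefix order. Let $V_i$ be the circuit $D$ in which $x_1,\dots,x_i$ take their values as modes and all other variables have their own quantifiers. It mentions only $x_1,\dots,x_i$. Let $W_j$ be the tree circuit for the first $j$ clauses. The $j$th clause is a rebracketing of a two-state tree circuit. So the observation lets us derive $W_0,W_1,\dots$ from the clauses, and then $V_n$.

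The observation also proves $V_{i-1}\leftrightarrow V_i[x_i/0]\circ V_i[x_i/1]$, where $\circ$ is $\vee$ if $x_i$ is existential and $\wedge$ otherwise. In the first case $V_{i-1}$ follows from $V_i$ propositionally. In the second case it follows after two universal reductions. We arrive at $V_0$, which has no variables and evaluates to false.

\emph{(3)} Fix the modes of the bound variables in $D$. Subtrees that read no free variable have constant states. Keep the nodes that read a free variable or have free variables below both children, and compose the tables along the paths between them and to the root. At most $2m$ tables remain.
\end{proof}

\section{The Limits of Tree Decompositions for QBF}
To state a converse, we must say which formulas belong to a given skeleton. Restricting to a single Boolean variable per vertex would make the answer depend on accidents of the encoding; for instance, a formula whose primal graph is triangle-free is a 2-CNF. We therefore allow constant-size gadgets.

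Let $H=(G,\lambda)$ be a skeleton. For a scope $S$, let $\lambda^-(S)$ be the level of its parent, or $\lambda(S)$ if $S$ is a root. For a vertex $v$ put $\lambda^-(v)=\lambda^-(S(v))$. For an edge put $\lambda(uv)=\lambda^-(uv)=\min\{\lambda(u),\lambda(v)\}$.

\begin{definition}\label{def:local}
A QBF is \emph{$c$-local on $H$} if each of its variables and clauses can be given a \emph{host}, which is a vertex or an edge of $G$, such that the following holds.
\begin{description}
\item[(L1)] Each host carries at most $c$ variables and clauses.
\item[(L2)] A clause on an edge contains only variables on that edge and on its ends. A clause on a vertex $v$ contains only variables on $v$, on edges at $v$, and on neighbours $u$ of $v$ with $\lambda(u)\le\lambda(v)$.
\item[(L3)] The prefix is a concatenation of \emph{rounds} $0,1,2,\dots$, each with at most $c$ blocks. A bound variable with host $z$ is quantified in round $\lambda(z)$ or $\lambda^-(z)$.
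\end{description}
\end{definition}

Every QBF is $1$-local on its own incidence skeleton. For a class $\cC$ of skeletons, $\qsat(\cC,c)$ is the problem of evaluating a closed formula that is $c$-local on some $H\in\cC$, where $H$ and the hosts are part of the input.

\begin{theorem}\label{thm:dich}
There is a constant $c_0$ such that the following holds for every class $\cC$ of skeletons.
\begin{enumerate}
\item Suppose that $\cC$ has bounded scope treewidth. Then for every $c$, the problem $\qsat(\cC,c)$ is solvable in polynomial time, and all $m$-variable functions defined by $c$-local formulas on members of $\cC$ have circuits of size $O(m)$.
\item Suppose that $\cC$ has unbounded scope treewidth. Then every Boolean function is defined by a $c_0$-local formula on a member of $\cC$.
\item Suppose that $\stw(H)$ is not bounded on $\cC$ by any polynomial in $\log|H|$. Then $\qsat(\cC,c_0)$ has no polynomial-size circuits, unless for every $\varepsilon>0$ there are infinitely many $N$ for which satisfiability of CNFs with $N$ variables and $N$ clauses has circuits of size $2^{N^\varepsilon}$.
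\item Suppose that a member of $\cC$ with scope treewidth at least $N$ can be constructed in time $N^{O(1)}$. Then $\qsat(\cC,c_0)$ is $\mathsf{NP}$-hard under randomized reductions.
\end{enumerate}
\end{theorem}

Almost all Boolean functions need exponential circuits, so the conclusions of (1) and (2) exclude each other. No closure property of $\cC$ is assumed. Some growth condition in (3) is necessary. Indeed, let $\cC$ consist of the $N\times N$ grids, each padded with $2^{N^2}$ isolated vertices. Its width is unbounded, but brute force on each component solves $\qsat(\cC,c)$ in polynomial time.

We first show that gadgets preserve bounded width (Lemma~\ref{lem:robust}). We then construct a gadget that makes all vertices of a core hold the same value (Lemma~\ref{lem:sync}), and use it to simulate the whole scope graph (Lemma~\ref{lem:transfer}).

\begin{lemma}\label{lem:robust}
Let $\Psi$ be $c$-local on $H=(G,\lambda)$, and let $k=\stw(H)$. Then $\Psi$ has incidence treewidth less than $c\,(\tw(G)+3)$, and $\stw(\Psi)=O(c^2k^2)$.
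\end{lemma}
\begin{proof}
Extend $G$ by a new vertex for each edge, adjacent to the two ends of that edge. This raises the treewidth to at most $\max\{\tw(G),2\}$. Take a decomposition of the extended graph and replace each element of each bag by the variables and clauses that it hosts. By (L2), this is a decomposition of the incidence graph of $\Psi$, which proves the first statement.

Let $H^*$ be obtained from $H^+$ by the same extension, and take a decomposition $(T,\chi)$ of $H^*$ with bags of size at most $k+2$. The same replacement, with scopes hosting nothing, gives a decomposition of $I_\Psi$ with bags of size at most $c(k+2)$. By Lemma~\ref{lem:inter}, it suffices to show that its interleaving is $O(ck)$.

Take a chain in $I_\Psi$ that alternates at a node $t$, and discard its first and last member. What remains are bound variables $y_1\prec\dots\prec y_m$ from distinct blocks, whose hosts lie alternately inside and outside $A_t$. Let $i_1\le\dots\le i_m$ be their rounds. No round occurs more than $c$ times in this list.

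The \emph{anchor} $\hat y$ of a bound variable $y$ is its host if this is a vertex, and otherwise an end of its host of least level. The round of $y$ is $\lambda(\hat y)$ or $\lambda^-(\hat y)$. By (L2), if $y$ and $y'$ share a clause, then $\hat y$ and $\hat y'$ are connected in $G$ through vertices of level at least $\min\{\lambda(\hat y),\lambda(\hat y')\}$.

Let $1<j<m$. As $y_j\prec y_{j+1}$, these two variables are connected in $I_\Psi$ through clauses and through variables quantified after $y_{j-1}$. Those variables have rounds at least $i_{j-1}$. Hence $\hat y_j$ and $\hat y_{j+1}$ lie in one component of $G_{\ge i_{j-1}}$. Let $R_j$ be the walk in $H^*$ from the host of $y_j$ via $\hat y_j$ to $S(\hat y_j)$, then along the scope forest to $S(\hat y_{j+1})$, and then via $\hat y_{j+1}$ to the host of $y_{j+1}$.

Any scope on $R_j$ other than the two named ones is a proper ancestor of one of them, so its level lies in $[i_{j-1},i_{j+1}]$. Thus every vertex $z$ of $R_j$ has $\lambda(z)$ or $\lambda^-(z)$ in this interval. A number lies in at most $c+2$ of these intervals, so each vertex lies on at most $2(c+2)$ of the walks. Every walk meets $\chi(t)$ by~\eqref{eq:sep}. We conclude that $m-2\le 2(c+2)(k+2)$.
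\end{proof}

Now suppose that every vertex $v$ holds a \emph{register} $p_v$ of two existential variables. Call the registers \emph{coherent} if $p_u=p_v$ whenever $u$ and $v$ lie in the same core. Enforcing this by chains of equalities would need paths through the scope. Paths for different cores may overlap without bound, as nested scopes share their inner vertices. Our gadget lets the universal player choose \emph{when} to test, so that only one test ever uses a given vertex.

\begin{lemma}\label{lem:sync}
For every skeleton $H$ one can construct in polynomial time an $O(1)$-local QBF on $H$, on the registers and auxiliary variables, with the following properties. A variable with host $z$ is quantified in round $\lambda(z)$. Each round has the form $\exists\forall\exists$, with the registers in its first block. Moreover:
\begin{enumerate}
\item The existential player has a strategy for her auxiliary variables that satisfies the matrix in every play with coherent registers.
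\item The universal player has a strategy that falsifies the matrix in every play with incoherent registers.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a spanning forest $F$ of $G$ greedily, considering the edges by decreasing level. Then every scope induces a subtree of $F$.

Each vertex $v$ hosts $p_v$, an \emph{excuse} bit $e_v$, an \emph{alarm} bit $a_v$, a \emph{notified} bit $n_v$, and a second register $y_v$. Each edge $vw$ of $F$ hosts two \emph{pointer} bits $d_{v,w}$ and $d_{w,v}$. Round $i$ quantifies the variables whose hosts have level $i$, in the order
\[
\exists\,(p_v,e_v)\quad\forall\,(a_v)\quad\exists\,(y_v,n_v,d_{v,w}).
\]
The matrix consists of the following constraints, written in CNF.
\begin{align*}
&\text{(S1)}\quad a_v\wedge\neg e_v\rightarrow y_v=p_v &&\text{on each vertex }v,\\
&\text{(S2)}\quad a_v\wedge a_w\rightarrow y_v=y_w &&\text{on each edge $vw$ of }G,\\
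&\text{(S3)}\quad e_v\rightarrow n_v &&\text{on each vertex }v,\\
&\text{(S4)}\quad n_v\rightarrow a_v\vee\textstyle\bigvee_{w:\,vw\in F}d_{v,w} &&\text{on each vertex }v,\\
&\text{(S5)}\quad d_{v,w}\rightarrow n_w\wedge\neg d_{w,v} &&\text{on each edge $vw$ of $F$, in both directions.}
\end{align*}
Each host carries a constant number of variables and clauses, and (L2) holds.

\emph{(1)} Call a scope \emph{leading} if an alarm is raised in its core, but in the core of none of its proper ancestors. Leading scopes are pairwise disjoint, and every vertex with a raised alarm lies in one. For each leading scope $S$, fix $r\in\core(S)$ with $a_r=1$. For all $v\in S$, the existential player sets $n_v=1$ and $y_v=p_r$, and she sets $e_v=1$ exactly if $v\notin\core(S)$. She sets $d_{v,w}=1$ if $w$ follows $v$ on the path from $v$ to $r$ in $F[S]$. All her other auxiliary variables are $0$.

This strategy can be played. Whether $S$ is leading is known once the alarms of round $\lambda(S)$ have been set. All variables $y_v$, $n_v$ and $d_{v,w}$ hosted within $S$ come after that point, and so does $e_v$ for $v\in S\setminus\core(S)$.

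Constraints (S3)--(S5) hold by construction. For (S2), let $\lambda(v)\le\lambda(w)$ and $a_v=1$. The leading scope containing $v$ contains $S(v)$, and hence $w$, so $y_v=y_w$. For (S1), if $a_v=1$ and $e_v=0$, then $v$ lies in the core of a leading scope. Coherence gives $y_v=p_r=p_v$.

\emph{(2)} The universal player raises no alarm until the first round $i$ whose first block sets some $e_v$ to $1$, or makes the registers differ on the core of some scope $S$ of level $i$. Such a round exists in every play with incoherent registers.

If some $e_v$ is set to $1$ in this round, he never raises an alarm. If the matrix were satisfied, (S3) would give $n_v=1$. Then (S4) and (S5) would produce an infinite walk in $F$ that never reverses its last step. This is impossible in a finite forest.

Otherwise he raises all alarms from round $i$ on. Then (S2) forces $y$ to be constant on the connected set $S$, and (S1) forces $y_v=p_v$ on $\core(S)$. These constraints cannot all hold.
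\end{proof}

A \emph{constraint system} on a graph has an unknown in $\{0,1\}^2$ for each vertex, a binary constraint for each edge, and a unary constraint for each vertex. Each unary constraint may depend on one free Boolean variable of its own.

\begin{lemma}\label{lem:transfer}
There is a constant $c_0$ with the following property. Given a skeleton $H$ and a constraint system on $H^+$, one can construct in polynomial time a $c_0$-local QBF on $H$ that is true for exactly those values of the free variables for which the system is solvable.
\end{lemma}
\begin{proof}
For each vertex $v$ such that $S(v)$ is not a root, attach to $v$ a new leaf $v^-$ of level $\lambda^-(v)$. Call the resulting skeleton $H'$. Its scopes are the sets $S\cup\{v^-\mid v\in S\setminus\core(S)\}$, where $S$ is a scope of $H$. The core of such a set is
\[
\core(S)\cup\{v^-\mid S(v)\text{ is a child of }S\}.
\]
Apply Lemma~\ref{lem:sync} to $H'$. Coherent registers then correspond exactly to assignments of values to the scopes of $H$: the register $p_v$ holds the value of $S(v)$, and $p_{v^-}$ holds the value of the parent of $S(v)$. Move everything hosted by $v^-$ or by the edge $vv^-$ to $v$. The moved variables are quantified in round $\lambda^-(v)$, as (L3) permits.

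Give each vertex $v$ of $G$ one more register $x_v$, for its own unknown, in the first block of round $\lambda(v)$. Add the constraints of the system in CNF as follows.
\begin{itemize}
\item The constraint of an edge $uv$ of $G$ is imposed on $x_u,x_v$ and hosted by $uv$.
\item The constraints of $v$ and of the edge $vS(v)$ are imposed on $x_v$ and on $x_v,p_v$, respectively, and hosted by $v$.
\item For each scope $S$, choose $v\in\core(S)$. The constraints of $S$ and of the edge to its parent, if any, are imposed on $p_v$ and on $p_v,p_{v^-}$, respectively, and hosted by $v$.
\end{itemize}
Each free variable is hosted together with its constraint. The formula is $c_0$-local on $H$ for an absolute constant $c_0$.

If the system has a solution, the existential player writes it into the registers and wins by Lemma~\ref{lem:sync}(1). If it has none, the universal player follows Lemma~\ref{lem:sync}(2). He wins if the registers are incoherent. If they are coherent, they describe an assignment to the vertices of $H^+$, which violates some constraint.
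\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Statement (1) follows from Lemma~\ref{lem:robust} and Theorem~\ref{thm:fpt}.

For the other statements, let $\stw(H)=w$ be large and put $N=\lfloor w^\delta\rfloor$. By Proposition~\ref{prop:grid}, $H^+$ has an $N\times N$ grid minor. Let $\psi$ be a CNF with variables $z_1,\dots,z_N$ and clauses $C_1,\dots,C_N$; smaller formulas can be padded. Give cell $(i,j)$ of the grid the unknown $(b_{ij},s_{ij})$, and impose the following constraints.
\begin{itemize}
\item The bit $b_{ij}$ equals $b_{i,j+1}$ for $j<N$.
\item The bit $s_{ij}$ is $1$ exactly if $s_{i-1,j}=1$ or setting $z_i=b_{ij}$ satisfies $C_j$, where $s_{0j}=0$.
\item The bit $s_{Nj}$ is $1$.
\end{itemize}
The solutions correspond to the satisfying assignments of $\psi$. For any set $Z$ of variables that we wish to keep free, add the unary constraints $b_{i1}=z_i$ for $z_i\in Z$.

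Transfer this system to $H^+$ by imposing equality along the edges inside each branch set of the minor. Each grid constraint goes on a corresponding vertex or edge, and all remaining constraints are trivial. Lemma~\ref{lem:transfer} now gives a $c_0$-local formula on $H$ that is equivalent to $\psi$ with the variables outside $Z$ existentially quantified. Given the minor, the construction takes time $|H|^{O(1)}$.

Every Boolean function has a CNF, so (2) follows by taking $w$ large enough. Taking $Z=\emptyset$ and using the algorithm in Proposition~\ref{prop:grid} gives (4).

For (3), suppose that $\qsat(\cC,c_0)$ has polynomial-size circuits. For every $a$ there are $H\in\cC$ with arbitrarily large $w$ and $\log|H|\le w^{1/a}$. Hardwire $H$ and the minor into the reduction. This yields circuits of size $|H|^{O(1)}\le 2^{O(N^{1/(a\delta)})}$ for satisfiability with $N$ variables and $N$ clauses. For $a>1/(\delta\varepsilon)$ and large $N$, this is at most $2^{N^\varepsilon}$.
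\end{proof}

For the skeletons of Example~\ref{ex:grid}, the resulting hard formulas have constant incidence treewidth by Lemma~\ref{lem:robust}. The horizontal edges of the grid are realized entirely by the order of the quantifiers.

\section{Concluding Remarks}
Both of our main theorems say that the quantifier tree should be treated as part of the graph. When the combined graph is tree-like, dynamic programming evaluates the formula, however many alternations it has. When it is not, local gadgets can use all of its edges to encode hard problems. Chen's theorem and the prefix-aware width measures of Figure~\ref{fig:hier} are special cases of the first statement. The specialized algorithms for the latter remain faster, since they have elementary running times.

Several questions remain. Our converse uses the freedom to quantify a variable in round $\lambda^-(v)$, in the proof of Lemma~\ref{lem:transfer}, and we make no claim about the variant of Definition~\ref{def:local} without it. It would be interesting to classify that variant, and also the one in which the quantifier of each vertex is prescribed. For running time, the range between constant and polylogarithmic width is left open by Theorem~\ref{thm:dich}, and the padded grids show that it contains tractable classes. Finally, given a dependency poset, can one efficiently find a linear extension whose scope treewidth is close to the minimum? This would let Theorem~\ref{thm:fpt} take full advantage of dependency schemes.

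\end{document}
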